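\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\lev}{\operatorname{lev}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\smallfrown}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2.4pc}

\begin{document}

\title{Thin sets and infinite computations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set of reals is \emph{thin} if it has no perfect subset. The largest thin set that an infinite time Turing machine can semidecide is $\{x\mid x\in L_{\lambda^x}\}$. Carl, Schlicht and Welch asked whether this is also the largest thin eventually semidecidable set. We prove that there is no largest thin eventually semidecidable set at all.

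Call a real \emph{low} if it does not increase the looping time $\Sigma$. We show that a low real is computable from a low cosemidecidable singleton precisely if it belongs to the next admissible set above $L_\Sigma$. We also obtain cosemidecidable singletons of minimal degree, and a nonempty countable cosemidecidable set containing no eventually semidecidable singleton. These results follow from one representation theorem, which we prove for every level of the hypermachine hierarchy.
\end{abstract}

\maketitle

\section{Introduction}

An infinite time Turing machine (ittm) runs an ordinary Turing program through ordinal time, taking inferior limits of the cell values at limit stages \cite{HL}. It can accept a real in two ways: by halting, or by letting its output settle. The first leads to a theory that closely follows that of $\Pi^1_1$ sets. The second corresponds to the quasi-inductive definitions that arose in the revision theory of truth \cite{Bu}, and is the basis of Welch's eventual degrees \cite{W00}. This paper concerns how much of the $\Pi^1_1$ theory survives for the second notion.

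\begin{definition} Let $S$ be a set of reals.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $S$ is \emph{semidecidable} if some program halts on exactly the inputs in $S$. Its complement is then \emph{cosemidecidable}.
\item $S$ is \emph{eventually semidecidable} if, for some program, $S$ is the set of inputs on which the output is $1$ from some time on.
\item A real $x$ is \emph{cosemirecognisable} if $\{x\}$ is cosemidecidable.
\item $S$ is \emph{thin} if it has no nonempty perfect subset.
\end{enumerate}
\end{definition}

Semidecidable and cosemidecidable sets are both eventually semidecidable. Three ordinals $\lambda^x<\zeta^x<\Sigma^x$ govern the computations with input $x$. Those that halt do so before $\lambda^x$, and all others repeat the segment from $\zeta^x$ to $\Sigma^x$ forever. The superscript is omitted for $x=0$. We call $x$ \emph{low} if $\Sigma^x=\Sigma$, and write $\alpha^\oplus$ for the next admissible ordinal after $\alpha$.

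By a theorem of Guaspari, Kechris and Sacks (see \cite{Ke75}), there is a largest thin $\Pi^1_1$ set, namely $\{x\mid x\in L_{\omega_1^x}\}$. So a $\Pi^1_1$ property can single out a real only if that real computes the stage at which it is constructed. Welch found the same picture for halting computations: the largest thin semidecidable set is
\[C=\{x\mid x\in L_{\lambda^x}\}\]
(see \cite[Section 6]{CSW}). Carl, Schlicht and Welch asked whether $C$ is also the largest thin eventually semidecidable set, and in particular whether $x\in L_{\Sigma^x}$ whenever $\{x\}$ is eventually semidecidable \cite[Question 6.2]{CSW}. As evidence, they noted that the two classes have the same largest null set. They proved the weaker bound $x\in L_{(\Sigma^x)^\oplus}$ for cosemirecognisable reals \cite[Section 4.3]{CSW}.

Both questions have negative answers, and no other set can take the place of $C$.

\begin{theorem*}(see Theorem \ref{no largest})
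No thin eventually semidecidable set contains all cosemirecognisable reals. Hence there is neither a largest thin nor a largest countable eventually semidecidable set.
\end{theorem*}

For low reals, we determine exactly how much information the members of thin sets can carry.

\begin{theorem*}(see Theorem \ref{characterisation})
A low real is computable from a low cosemirecognisable real if and only if it is an element of $L_{\Sigma^\oplus}$. The same holds with low elements of thin eventually semidecidable sets in place of low cosemirecognisable reals.
\end{theorem*}

The ittm-degrees of the elements of $C$ are wellordered, and every nonempty $\Pi^1_1$ set contains a $\Pi^1_1$ singleton. Neither feature carries over.

\begin{theorem*}(see Theorems \ref{minimal} and \ref{no singleton})
Infinitely many minimal ittm-degrees contain cosemirecognisable reals. There is a nonempty countable cosemidecidable set with no element $x$ such that $\{x\}$ is eventually semidecidable.
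\end{theorem*}

The common source of these results is Theorem \ref{main}. It turns any computable tree, with an oracle for $y$ and for a code of $\Sigma^y$, into a cosemidecidable set of reals that leave $\Sigma^y$ unchanged. No computation from $y$ can produce that code. Nevertheless, a machine can check an auxiliary real against the whole tree during its loop. One consequence is a normal form in the spirit of the Spector--Gandy theorem.

\begin{theorem*}(see Theorem \ref{projection})
A property of $y$ is uniformly $\Sigma^1_1$ in $y$ and a code for $\Sigma^y$ if and only if it has the form $\exists x\,(\Sigma^{y\oplus x}=\Sigma^y\wedge y\oplus x\in A)$ with $A$ cosemidecidable.
\end{theorem*}

The proof of Theorem \ref{main} uses only that $(\zeta,\Sigma)$ is the first pair with $L_\zeta\prec_{\Sigma_2}L_\Sigma$. We give it for $\Sigma_n$ in place of $\Sigma_2$, for any $n\geq 2$. These pairs are the looping ordinals of the hypermachines of Friedman and Welch \cite{FW11}.

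Several ingredients come from earlier work. We thin out families of perfect sets along the $L$-hierarchy as in Jensen's construction of a definable minimal real \cite{Je}. Kanovei and Lyubetsky used Jensen's forcing to obtain a model with a countable definable set without definable elements \cite{KL}. The idea of making a generic real unique by working with guesses at an unreachable ordinal is suggested by Friedman's $\Pi^1_2$ singleton \cite{Fr}. Stable ordinals were used to control injuries by Sacks and Simpson \cite{SS}, and the language of true stages is borrowed from priority arguments (see \cite{Mo}). Minimal ittm-degrees were first constructed by Welch \cite{W99}. Sufficiently generic or random reals are known to be low \cite{CS,AM}. The difficulty here is to keep a real low while eliminating all of its competitors.

\section{Preliminaries}

Reals are elements of $2^\omega$, and $N_t$ is the basic open set given by $t\in 2^{<\omega}$. Perfect sets are nonempty and are coded by their trees. We write $L_\gamma[y,x]$ for $L_\gamma[y\oplus x]$, and $\prec_k$ for $\Sigma_k$-elementarity. If $T$ is a tree on $2\times 2\times\omega$ and $y,c$ are reals, then
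\[T(y,c)=\{s\in\omega^{<\omega}\mid (y\res|s|,c\res|s|,s)\in T\}.\]

We need the following standard facts (see \cite{Ba,Sa}).
\begin{enumerate}[label={\upshape(F\arabic*)}]
\item\label{F1} The reals hyperarithmetical in $c$ are those in $L_{\omega_1^c}[c]$. They do not form a $\Sigma^1_1(c)$ set. Each of them is computable from the unique solution of some condition arithmetical in $c$.
\item\label{F2} Every element of a thin $\Sigma^1_1(c)$ set is hyperarithmetical in $c$.
\item\label{F3} $\Pi^1_1$ relations are absolute to $L_\gamma[y]$, and uniformly $\Delta_1$ over it, when $\gamma$ is a limit of $y$-admissibles.
\item\label{F4} For each arithmetical relation $R(y,c,v)$ there is a computable tree $T$ such that the branches of $T(y,c)$ correspond bijectively to the solutions $v$. Each branch computes its solution. (A branch codes $v$ with its least Skolem functions.)
\end{enumerate}

\subsection{Looping ordinals}

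Fix $n\geq 2$ for the rest of the paper. The case of ittm's is $n=2$.

\begin{definition}\
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\Sigma^y$ is the least $\mu$ such that $L_\nu[y]\prec_n L_\mu[y]$ for some $\nu$ with $\omega<\nu<\mu$. By minimality this $\nu$ is unique, and we call it $\zeta^y$.
\item $x$ is \emph{low over $y$} if $\Sigma^{y\oplus x}=\Sigma^y$, and \emph{low} if it is low over $0$.
\item A set $S$ of reals is \emph{locally $\Sigma_k$} if there is a $\Sigma_k$-formula $\varphi$ with $S=\{x\mid L_{\Sigma^x}[x]\models\varphi(x)\}$. Complements of such sets are \emph{locally $\Pi_k$}.
\end{enumerate}
\end{definition}

Relativising formulas to $L[y]$ shows that $\Sigma^y\leq\Sigma^{y\oplus x}$. Thus $x$ is low over $y$ if and only if $L_{\zeta^y}[y,x]\prec_n L_{\Sigma^y}[y,x]$. It is also equivalent that no pair $\omega<\nu<\mu<\Sigma^{y\oplus x}$ satisfies $L_\nu[y]\prec_nL_\mu[y]$. So lowness is a locally $\Pi_1$ property of $y\oplus x$.

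For $n=2$, these are the ordinals of the introduction by Welch's $\lambda$-$\zeta$-$\Sigma$ theorem \cite{W00,W09}. Moreover, $\lambda^x$ is least with $L_{\lambda^x}[x]\prec_1L_{\Sigma^x}[x]$, and the reals that are ittm-computable from $x$ are those in $L_{\lambda^x}[x]$. The next lemma is also well known.

\begin{lemma}\label{machines}
Let $n=2$. Every locally $\Pi_1$ set is cosemidecidable. Every eventually semidecidable set is locally $\Sigma_2$.
\end{lemma}
\begin{proof}
There is a program that on input $x$ produces codes for $L_\gamma[x]$ for unboundedly many $\gamma<\Sigma^x$, and for no larger $\gamma$ \cite{FW07,W09}. It can therefore search for a witness to a $\Sigma_1$-formula. For the second claim, suppose that the output is $1$ on a final segment of $\Sigma^x$. By $\Sigma_2$-elementarity, such a segment begins below $\zeta^x$. The output is then $1$ throughout the loop, and hence forever. The converse is clear from the loop.
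\end{proof}

\subsection{True stages}

Until the end of Section \ref{section survivors}, fix a real $y$ and write $\zeta,\Sigma$ for $\zeta^y,\Sigma^y$. Formulas may use the parameter $y$, and ``least'' refers to the canonical wellorder of $L[y]$. All definitions will be uniform in $y$.

Let $\theta_\xi$ be the $\xi$th limit of $y$-admissible ordinals and let $M_\xi=L_{\theta_\xi}[y]$. This sequence is continuous.

\begin{lemma}\label{levels}
We have $\theta_\Sigma=\Sigma$, and $\theta_\alpha=\alpha$ whenever $L_\alpha[y]\prec_1L_\Sigma[y]$. For $\xi<\Sigma$, every element of $M_\xi$ is countable in $M_\xi$.
\end{lemma}
\begin{proof}
$L_\zeta[y]$ is admissible, since it is $\Sigma_1$-elementary in a higher level. By $\Sigma_2$-elementarity, $\Sigma$ is a limit ordinal. Any first-order property of $L_\zeta[y]$ therefore reflects to unboundedly many lower levels. Applying this twice shows that the limits of $y$-admissibles are unbounded in $\zeta$, so $\theta_\zeta=\zeta$ by admissibility. The $\Pi_2$-statement that each $\theta_\xi$ exists passes up to $L_\Sigma[y]$, and from there down to its $\Sigma_1$-elementary levels.

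If $M_\xi$ had a least uncountable ordinal $\kappa$, a Skolem hull formed in $M_\xi$ would give $\nu<\kappa$ with $L_\nu[y]\prec L_\kappa[y]$. This is impossible, as $\kappa<\Sigma$.
\end{proof}

\begin{definition} Let $\alpha,\beta,\xi\leq\Sigma$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $\beta\leq\xi$ is \emph{$\xi$-true} if $M_\beta\prec_{n-2}M_\xi$. A \emph{true stage} is a $\Sigma$-true ordinal below $\Sigma$.
\item $\beta>0$ is a \emph{limit stage} if the $\beta$-true ordinals below $\beta$ have supremum $\beta$.
\item $\alpha$ is \emph{active at $\beta$} if $\alpha<\beta$ is a limit stage and $M_\alpha\prec_{n-1}M_\beta$.
\end{enumerate}
\end{definition}

For $n=2$, every ordinal below $\Sigma$ is true and the limit stages are the limit ordinals. The reader may wish to keep to this case at first.

The $\xi$-true ordinals form a closed set. Those below $\xi$ are defined over $M_\xi$ by a $\Sigma_{n-1}$-formula that does not depend on $\xi$. If $\beta$ is $\xi$-true, then the $\beta$-true ordinals are exactly the $\xi$-true ordinals up to $\beta$, and $\Sigma_{n-1}$-statements persist from $M_\beta$ to $M_\xi$. In particular, an ordinal that is active at a true stage is itself true. We use these facts freely.

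\begin{lemma}\label{true stages}
If $\alpha<\Sigma$ and $M_\alpha\prec_{n-1}M_\Sigma$, then $\alpha$ is a true limit stage and is active at all later true stages. Both the true limit stages and the true non-limit stages are unbounded in $\Sigma$.
\end{lemma}
\begin{proof}
For $\gamma<\alpha$, the $\Sigma_{n-1}$-statement that there is a true stage above $\gamma$ is witnessed by $\alpha$, so it holds in $M_\alpha$. Thus $\alpha$ is a limit stage. It is active at later true stages by persistence. The same reflection now shows that the true limit stages are unbounded in $\zeta$. This $\Pi_n$-statement passes to $M_\Sigma$. Finally, the least true stage above a given ordinal is not a limit stage.
\end{proof}

Each limit stage $\alpha<\Sigma$ will serve as a guess at $\zeta$. We measure the evidence for this guess as follows. Take the least enumeration $\langle\forall u\,\exists v\,\chi_i\mid i\in\omega\rangle$ of the $\Pi_n$-statements with parameters that hold in $M_\alpha$, where each $\chi_i$ is $\Pi_{n-2}$. Suppose that $\alpha$ is active at $\beta\leq\Sigma$. Define $\mu_j=\mu_j(\alpha,\beta)$ by letting $\mu_0=\alpha$ and letting $\mu_{j+1}$ be the least $\beta$-true $\xi$, if there is one, such that $\mu_j<\xi<\beta$ and
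\[M_\xi\models\forall u\in M_{\mu_j}\ \exists v\ \chi_i\qquad\text{for all }i\leq j.\]

\begin{lemma}\label{clock}
All $\mu_j(\zeta,\Sigma)$ exist. Conversely, if $\alpha$ is active at $\beta$ and all $\mu_j(\alpha,\beta)$ exist, then their supremum is $\Sigma$ and $\alpha=\zeta$.
\end{lemma}
\begin{proof}
For $a\in M_\zeta$, the stage $\zeta$ witnesses the $\Sigma_{n-1}$-statement that $a\in M_\xi\models\forall u\in a\,\exists v\,\chi_i$ for some true $\xi$. So $M_\zeta$ satisfies this statement for every $a$, and hence so does $M_\Sigma$. Any true stage above a witness $\xi$ is again a witness. This proves the first claim.

For the second, let $\mu=\sup_j\mu_j$. Since $\mu$ is $\beta$-true, $M_\alpha\prec_{n-1}M_\mu$. Every $\Pi_n$-statement true in $M_\alpha$ is true in $M_\mu$ by the choice of the $\mu_j$. Thus $M_\alpha\prec_nM_\mu$.
\end{proof}

We define a code $c^y$ for a wellorder of $\omega$ of type $\Sigma$. Order the pairs $\langle j,k\rangle$ first by $j$, and order the $j$th block by the least wellorder of $\omega$ of type $\mu_j(\zeta,\Sigma)$. With the usual pairing function, the first $j+1$ bits of $c^y$ are determined by $\mu_0,\dots,\mu_j$. The real $c^y$ is definable from $y$ over $L_\Sigma[y]$, since $\zeta$ is.

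\section{Representing trees}

The following is proved in this section and the next. Write $A_y=\{x\mid y\oplus x\in A\}$.

\begin{theorem}\label{main}
For every computable tree $T$ on $2\times2\times\omega$, there is a locally $\Pi_{n-1}$ set $A$ such that the following hold for all reals $y$.
\begin{enumerate}
\item\label{main 1} There is a bijection $F\colon[T(y,c^y)]\to A_y$. The values of $F$ and $F^{-1}$ are uniformly arithmetical in their arguments and a fixed real definable over $L_{\Sigma^y}[y]$.
\item\label{main 2} Every $x\in A_y$ is low over $y$, and $x\notin L_{\Sigma^y}[y]$.
\item\label{main 3} Suppose that $x\in A_y$, $\alpha<\Sigma^y$ and $L_\alpha[y]\prec_{n-1}L_{\Sigma^y}[y]$. Then $L_\alpha[y,x]\prec_{n-1}L_{\Sigma^y}[y,x]$. Moreover, each real $u\in L_\alpha[y,x]$ satisfies $u\in L_\alpha[y]$ or $x\in L_\alpha[y,u]$.
\end{enumerate}
\end{theorem}

The plan is as follows. At each stage, the candidates for membership in $A_y$ lie in countably many perfect sets. Each guess $\alpha$ tries to cut its own perfect sets down to a copy of the tree. It treats one node whenever it finds new evidence that $\alpha=\zeta$. A wrong guess treats only finitely many nodes, and so does little damage. The correct guess finishes exactly at $\Sigma$. No earlier stage distinguishes it from the others, and this allows the surviving reals to preserve the reflection between $\zeta$ and $\Sigma$.

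\subsection{Perfect sets}

The next lemma is a form of the successor step in Jensen's construction \cite{Je}.

\begin{lemma}\label{fusion}
Let $P$ be a nonempty countable family of perfect sets. Suppose that for $p,q\in P$, each nonempty set $p\cap N_t$ is in $P$, and $p\cap q$ is a union of members of $P$. Let $\mathcal D$ be a countable family of dense subsets of $(P,\subseteq)$, and $\mathcal F$ a countable family of Borel functions from $2^\omega$ to $2^\omega$. Then there are pairwise disjoint perfect sets $U_k$, for $k\in\omega$, such that:
\begin{enumerate}[label={\upshape(P\arabic*)}]
\item\label{P1} Every $p\in P$ contains some $U_k$.
\item\label{P2} $U_k\subseteq\bigcup D$ for all $k$ and all $D\in\mathcal D$.
\item\label{P3} Each $f\in\mathcal F$ is continuous on each $U_k$, and each point of $U_k$ has a neighbourhood in $U_k$ on which $f$ is constant or injective.
\end{enumerate}
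The sequence can be chosen hyperarithmetical in any real that enumerates $P$, $\mathcal D$ and Borel codes for $\mathcal F$.
\end{lemma}
\begin{proof}
Enlarge $\mathcal D$ to include $\{q\in P\mid e\notin q\}$ whenever $e$ is the leftmost point of a member of $P$. We may assume that the members of $\mathcal D$ are closed downwards. Let $f_0,f_1,\dots$ list $\mathcal F$.

$P$ is a base for a topology on $\bigcup P$ that refines the usual one, so each $f_i$ is Baire measurable for it. Hence there is a sequence of open dense sets $D_m\subseteq P$, including all members of $\mathcal D$, such that each $f_i$ is continuous for this topology on $G=\bigcap_m\bigcup D_m$ \cite[Theorem 8.38]{Ke95}. By compactness, $G$ meets every member of $P$. Call $p$ \emph{$i$-constant} if $f_i$ is constant on $p\cap G$, and \emph{$i$-splitting} if no $q\subseteq p$ is $i$-constant.

Inside any given member of $P$, choose $p_t\in P$ for $t\in2^{<\omega}$, decreasing along branches, such that for all $i\leq m$ and distinct $t,t'\in 2^m$:
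\begin{itemize}
\item $p_t\in D_m$ has diameter at most $2^{-m}$, and $p_t\cap p_{t'}=\emptyset$;
\item $f_i(x)\res m$ is constant for $x\in p_t\cap G$;
\item $p_t$ is $i$-constant or $i$-splitting;
\item if $p_t$ and $p_{t'}$ are $i$-splitting, then $f_i[p_t\cap G]\cap f_i[p_{t'}\cap G]=\emptyset$.
\end{itemize}
Each level needs finitely many shrinkings. For the last item, pick points of $G$ with different values and use continuity. The set $U=\bigcap_m\bigcup_{t\in2^m}p_t$ is perfect and contained in $G$. The function $f_i$ is continuous on $U$, and constant or injective on $U\cap p_t$ for each $t\in 2^i$.

Now construct $U_k$ in this way inside the $k$th member of $P$. Start from a neighbourhood of its leftmost point that misses $U_0,\dots,U_{k-1}$.

The sets $D_m$, and the relation ``$f_i(x)\in N_t$ for all $x\in p\cap G$'', are obtained by the usual arithmetical recursion along the Borel codes. The remaining choices are arithmetical in these. This gives the last claim.
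\end{proof}

\subsection{Conditions}

At each stage $\xi<\Sigma$ we shall choose pairwise disjoint perfect sets $U^\xi_k$, for $k\in\omega$. These are the \emph{pieces of level $\xi$}, and $B_\xi$ denotes their union. In addition, at most one ordinal $\alpha$ \emph{acts} at $\xi$. In that case $\xi$ is a limit stage, $\alpha$ is active at $\xi$, and $\alpha$ \emph{discards} a Borel subset $Z_\xi$ of a single piece of level $\alpha$. If no ordinal acts, then $Z_\xi=\emptyset$. In the end we put
\[A_y=\bigcap\{B_\xi\mid \xi\text{ is a true stage}\}.\]

\begin{definition}\label{conditions}
A \emph{condition of level $\eta$} is a nonempty set $p=U^\eta_k\cap N_t$. We write $\lev(p)=\eta$. For $0<\xi\leq\Sigma$, let $P_\xi$ be the set of conditions $p$ with $\lev(p)<\xi$ such that:
\begin{enumerate}[label={\upshape(\roman*)}]
\item $p\subseteq B_\gamma$ for every $\xi$-true $\gamma\leq\lev(p)$;
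\item $p\cap Z_\beta=\emptyset$ whenever $\beta<\xi$ is $\xi$-true and some $\alpha\leq\lev(p)$ acts at $\beta$.
\end{enumerate}
\end{definition}

Let $U^0_k=N_{0^k1}$. For $\xi>0$, the pieces of level $\xi$ are the least sequence satisfying \ref{P1}--\ref{P3} for the following data: $P=P_\xi$, the dense subsets of $P_\xi$ definable with parameters over $M_\xi$, and the Borel functions with codes in $M_\xi$.

Apply \ref{P3} to characteristic functions. For $\xi>0$, this gives:
\begin{equation}\label{clopen}
\text{Each Borel set coded in $M_\xi$ is relatively clopen in each piece of level $\xi$.}
\end{equation}
In particular, $B_\xi\cap M_\xi=\emptyset$, since pieces have no isolated points. On the other hand, the leftmost point of a condition of level $\eta$ lies in $M_{\eta+1}$. So $q\subseteq p$ implies $\lev(q)\geq\lev(p)$, and levels are well defined.

Lemma \ref{fusion} does apply at every stage. The set $P_\xi$ contains the conditions of level $0$ and is closed under nonempty intersections with sets $N_t$. By \eqref{clopen} at earlier stages, the intersection of two conditions is relatively clopen in the one of higher level. By Lemmas \ref{levels} and \ref{fusion}, the sequence of pieces of level $\xi$ belongs to $M_{\xi+1}$.

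We next define a substitute for the forcing relation. A \emph{$1$-statement} is a $\Sigma_1$-formula $\psi(x)$ whose parameters, apart from $y$, are ordinals. A \emph{$(k+1)$-statement} has the form $\exists\delta\,\neg\psi'(x,\delta)$, where $\delta$ ranges over ordinals and $\psi'(x,\delta)$ is a $k$-statement for each value of $\delta$. There is a uniformly $\Sigma_1$-definable map from $\theta_\xi$ onto $L_{\theta_\xi}[y,x]$. So over these structures, every $\Sigma_k$-formula with parameters translates uniformly into a $k$-statement.

\begin{definition}\label{forcing}
Let $1\leq k\leq n-1$. In each clause, the ordinal parameters of the statement must be at most the level of the condition in question.
\begin{enumerate}[label={\upshape(\alph*)}]
\item A condition $r$ \emph{secures} a $1$-statement $\psi$ if there is $\gamma\in M_{\lev(r)}$ such that $L_\gamma[y,x]\models\psi(x)$ for all $x\in r$.
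\item For $k>1$, a condition $r$ \emph{secures} the $k$-statement $\exists\delta\,\neg\psi'(x,\delta)$ if there is $\delta\leq\lev(r)$ such that $r$ does not admit $\psi'(x,\delta)$.
\item A condition $q$ \emph{admits} a $k$-statement $\psi$ if some condition $r\subseteq q$ with $\lev(r)>\lev(q)$ secures $\psi$. For $k=n-1$, we also require that $\lev(r)$ is a true non-limit stage.
\item Let $\varphi(x,\delta)$ be an $(n-1)$-statement with a free ordinal variable $\delta$. A condition $p$ \emph{promises} $\varphi$ if every $q\subseteq p$ in $P_\Sigma$ admits $\varphi(x,\lev(q))$.
\end{enumerate}
To interpret these notions \emph{at $\xi$}, use only conditions of level below $\xi$, read ``true'' as ``$\xi$-true'', and replace $P_\Sigma$ by $P_\xi$. They then depend only on the stages before $\xi$.
\end{definition}

\subsection{Actions}

Fix a computable list $s_0,s_1,\dots$ of the nonempty elements of $\omega^{<\omega}$, without repetitions, in which every sequence comes after its proper initial segments. Thus $|s_j|\leq j+1$. For each limit stage $\alpha$, fix the least list of length $\omega$ that contains infinitely often each pair $(p,\varphi)$ of the following kind: $p$ is a condition of level below $\alpha$, and $\varphi(x,\delta)$ is an $(n-1)$-statement with parameters at most $\lev(p)$.

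The ordinal $\alpha$ assigns conditions $p_s$, its \emph{slots}, to certain nonempty sequences $s$. Initially its only slots are $p_{\langle k\rangle}=U^\alpha_k$ for $k\in\omega$.

Let $\beta<\Sigma$ be a limit stage and let $\alpha$ be active at $\beta$. Only actions at $\beta$-true stages, and the slots they have added, are taken into account at $\beta$. Suppose that $\alpha$ has acted at exactly $j<\omega$ such stages. Put $s=s_j$. Let $\gamma$ be the least $\beta$-true ordinal above $\alpha$ and above these $j$ stages, and let $(p,\varphi)$ be entry number $|s|$ in the list for $\alpha$.

If $p_s$ is defined, call $q\in P_\beta$ \emph{suitable} if:
\begin{itemize}
\item $q\subseteq p_s$ and $\lev(q)\geq\gamma$;
\item if $p$ promises $\varphi$ at $\alpha$, then $q\cap p=\emptyset$ or $q$ secures $\varphi(x,\gamma)$ at $\beta$.
\end{itemize}
If $\mu_j(\alpha,\beta)$ exists, compute a string $c$ of $j+1$ bits from $\mu_0(\alpha,\beta),\dots,\mu_j(\alpha,\beta)$ by the rule that defines $c^y$. Say that $s$ is \emph{accepted} if $p_s$ is defined and $(y\res|s|,c\res|s|,s)\in T$.

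We call $\alpha$ \emph{ready} at $\beta$ if $\mu_j(\alpha,\beta)$ exists and, in case $s$ is accepted, there is a suitable condition. The least ready ordinal, if any, acts as follows.
\begin{enumerate}[label={\upshape(\alph*)}]
\item If $s$ is not accepted, it discards $Z_\beta=p_s$, or $Z_\beta=\emptyset$ if $p_s$ is undefined.
\item If $s$ is accepted, it takes the least suitable $q$. It adds as slots the least sequence $\langle p_{s\conc k}\mid k\in\omega\rangle$ of pairwise disjoint conditions of the form $q\cap N_t$ with $|t|\geq|s|$. It discards
\[Z_\beta=p_s\setminus\bigcup_kp_{s\conc k}.\]
\end{enumerate}
Slots for incomparable sequences are disjoint, and $Z_\beta\subseteq U^\alpha_{s(0)}$. This completes the construction.

\begin{lemma}\label{definability}
The following hold uniformly for $\xi\leq\Sigma$.
\begin{enumerate}
\item The construction below $\xi$ is $\Sigma_1$-definable over $M_\xi$.
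\item Admitting a $k$-statement at $\xi$ is $\Sigma_k$ over $M_\xi$, and promising at $\xi$ is $\Pi_n$ over $M_\xi$.
\item If $\xi$ is true, then a condition of level below $\xi$ secures a statement at $\xi$ if and only if it does so at $\Sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction, the construction below $\eta$ is definable over $M_\eta$. The choices at $\eta$ are the least objects with properties that are $\Pi^1_1$ in a code for $M_\eta$, and they are found in $M_{\eta+1}$. By \ref{F3}, the record of all stages up to and including $\eta$ is thus an element of $M_{\eta+1}$, and is verified in an admissible set belonging to $M_{\eta+1}$. The defining formula asserts the existence of $M_\eta$, of the record and of such a verification.

(2) Securing a $1$-statement is $\Delta_1$ by \ref{F3}. For $k>1$, securing a $k$-statement with a given witness $\delta$ is $\Pi_{k-1}$ by induction. Since being a true stage is $\Sigma_{n-1}$, admitting is $\Sigma_k$. For a given condition $q$, the assertion $q\notin P_\xi$ is $\Sigma_{n-1}$. Hence promising is $\Pi_n$.

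(3) follows from the same calculation, since $k-1\leq n-2$.
\end{proof}

\section{The surviving reals}\label{section survivors}

\subsection{Finite injury}

\begin{lemma}\label{injury}\
\begin{enumerate}
\item\label{injury 1} If $\alpha$ acts at a true stage $\beta$, then no $\alpha'\in(\alpha,\beta]$ is active at a later true stage.
\item\label{injury 2} No $\alpha<\zeta$ acts at a true stage $\beta\geq\zeta$.
\item\label{injury 3} If $\gamma<\xi<\Sigma$, then ordinals $\alpha\leq\gamma$ act at only finitely many true stages in $[\gamma,\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{injury 1} Suppose that $\alpha$ has acted at exactly $j$ true stages before $\beta$, and that $\alpha'\in(\alpha,\beta]$ is active at a true stage $\beta'>\beta$. The $\Sigma_{n-1}$-statement that $\alpha$ acts at $j+1$ distinct true stages holds in $M_{\beta'}$. It fails in $M_{\alpha'}$, which is a contradiction.

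\ref{injury 2} follows from \ref{injury 1}, since $\zeta$ is active at all later true stages.

\ref{injury 3} By \ref{injury 1}, the ordinals in question form a nonincreasing sequence when listed in order of their actions. So there are finitely many of them. Suppose that one of them, $\alpha$, acts at infinitely many true stages below $\xi$, and let $\beta$ be the supremum of the first $\omega$ of these. Then $\beta$ is true. Moreover, $\alpha$ is active at $\beta$, since a $\Sigma_{n-1}$-statement that holds in $M_\beta$ already holds at one of those stages. All $\mu_j(\alpha,\beta)$ exist, contradicting Lemma \ref{clock}.
\end{proof}

\begin{lemma}\label{extension}
Let $\gamma<\xi$ be true stages.
\begin{enumerate}
\item\label{extension 1} Every $p\in P_\xi$ with $\lev(p)<\gamma$ contains a member of $P_\xi$ of level $\gamma$.
\item\label{extension 2} $B_\xi\subseteq B_\gamma\setminus Z_\gamma$.
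\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $\xi$.

\ref{extension 1} Consider the finitely many true $\beta\in[\gamma,\xi)$ at which some $\alpha\leq\gamma$ acts. If $\alpha\leq\lev(p)$, then $Z_\beta$ misses $p$. Otherwise $Z_\beta$ lies in a piece of level $\alpha$, which is a closed set omitting the leftmost point of $p$. So some condition $p'=p\cap N_t$ misses all these sets $Z_\beta$. Since $p'\in P_\gamma$, it contains a piece $U$ of level $\gamma$ by \ref{P1}. By the induction hypothesis, $U\subseteq B_\beta\setminus Z_\beta$ for all true $\beta<\gamma$. Thus $U\in P_\xi$.

\ref{extension 2} By \ref{extension 1}, the conditions of level at least $\gamma$ are dense in $P_\xi$. Each is contained in $B_\gamma\setminus Z_\gamma$ by Definition \ref{conditions}. Now apply \ref{P2}.
\end{proof}

Admitting a statement does not ask that the witness survives. The next lemma is the central point: the first witness is protected, because its appearance refutes the guesses that could harm it.

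\begin{lemma}\label{protection}
Suppose that $q$ admits a $k$-statement $\psi$, where $k\leq n-1$, and let $r$ be a witness of least level $\rho$. Let $\xi$ be a true stage or $\Sigma$.
\begin{enumerate}
\item\label{protection 1} If $\lev(q)<\xi$ and $M_\xi\prec_kM_\Sigma$, then $\rho<\xi$.
\item\label{protection 2} If $q\in P_\xi$ and $\rho<\xi$, then $r\in P_\xi$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{protection 1} The assertion that $q$ admits $\psi$ is $\Sigma_k$, with parameters in $M_{\lev(q)+1}$.

\ref{protection 2} First let $k\leq n-2$. By \ref{protection 1}, there is no true stage in $(\lev(q),\rho]$. Only true ordinals act at true stages. So both clauses of Definition \ref{conditions} for $r$ follow from those for $q$.

Now let $k=n-1$. Then $\rho$ is true, so $r\subseteq B_\beta\setminus Z_\beta$ for all true $\beta<\rho$ by Lemma \ref{extension}. No ordinal acts at the non-limit stage $\rho$. Suppose that $\alpha\leq\rho$ acts at a true stage $\beta$ with $\rho<\beta<\xi$. By Lemma \ref{definability}, $q$ admits $\psi$ at $\beta$. If $\alpha>\lev(q)$, this would reflect to $M_\alpha$ and yield a witness of level below $\alpha$, contradicting the choice of $\rho$. Hence $\alpha\leq\lev(q)$, and $r\cap Z_\beta\subseteq q\cap Z_\beta=\emptyset$.
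\end{proof}

\subsection{The correct guess}

\begin{lemma}\label{zeta acts}
The true stages at which $\zeta$ acts form a sequence $\beta_0<\beta_1<\cdots$ of length $\omega$ that is cofinal in $\Sigma$.
\end{lemma}
\begin{proof}
Since $\beta_j>\mu_j(\zeta,\Sigma)$, it suffices to show that there are infinitely many such stages. Suppose that there are exactly $j$. At all sufficiently large true limit stages, $\zeta$ then considers the same $s=s_j$, $\gamma$ and $(p,\varphi)$. If it is ready at such a stage, then it acts, by Lemma \ref{injury}\ref{injury 2}. By Lemma \ref{clock}, we may therefore assume that $s$ is accepted. We shall find a condition that is suitable at all sufficiently large true limit stages.

We first check that $p_s\in P_\gamma$. The sets discarded by $\zeta$ so far miss $p_s$, since each $s_i$ with $i<j$ is either incomparable with $s$ or a proper initial segment of it. If $|s|=1$, then $p_s$ is a piece of level $\zeta$, and the claim follows from Lemmas \ref{extension}\ref{extension 2} and \ref{injury}\ref{injury 2}. Otherwise $p_s$ was added at some $\beta_i$ and belongs to $P_{\beta_i}$. By Lemma \ref{injury}, $\zeta$ is the only ordinal below $\beta_i$ that acts at true stages from $\beta_i$ on. So again $p_s\in P_\gamma$.

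By \ref{P1} and \eqref{clopen}, there is a condition $q\subseteq p_s$ of level $\gamma$ that is contained in $p$ or disjoint from $p$. No $\alpha\leq\gamma$ acts at a true stage from $\gamma$ on. Indeed, $\alpha=\zeta$ is excluded by assumption, $\alpha=\gamma$ is not a limit stage, and all other true $\alpha<\gamma$ are excluded by Lemma \ref{injury}. With Lemma \ref{extension}\ref{extension 2}, this gives $q\in P_\Sigma$.

If $q\cap p=\emptyset$, or if $p$ does not promise $\varphi$ at $\zeta$, then $q$ is as required. Otherwise $p$ also promises $\varphi$ at $\Sigma$, because $M_\zeta\prec_nM_\Sigma$. So $q$ admits $\varphi(x,\gamma)$. By Lemma \ref{protection}, some $r\subseteq q$ in $P_\Sigma$ secures $\varphi(x,\gamma)$. This $r$ is as required.
\end{proof}

From now on, $p_s$ denotes the slot of $\zeta$ along the true stages. A sequence $s$ with a slot is accepted precisely if $s\in T(y,c^y)$.

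\begin{lemma}\label{bijection}
For $z\in[T(y,c^y)]$, the set $\bigcap_{m\geq1}p_{z\res m}$ has a single element $F(z)$. The map $F$ is a bijection onto $A_y$.
\end{lemma}
\begin{proof}
All slots $p_{z\res m}$ are defined. They are compact and nested, and their diameters tend to $0$. Each of them belongs to $P_\beta$ for some true $\beta$, and their levels are cofinal in $\Sigma$ by Lemma \ref{zeta acts}. So $F(z)\in B_\gamma$ for all true $\gamma$. The map is injective since incomparable sequences have disjoint slots.

Conversely, let $x\in A_y$. Since $x\in B_\zeta$, it lies in some $p_{\langle k\rangle}$. By Lemma \ref{extension}\ref{extension 2}, $x$ is not discarded at any true stage. Hence if $x\in p_s$, then $s$ is accepted and $x\in p_{s\conc k}$ for some $k$. This defines a branch $z$ with $F(z)=x$.
\end{proof}

\subsection{Preserving the loop}

\begin{lemma}\label{deciding}
Let $k\leq n-1$ and let $\xi$ be a true limit stage with $M_\xi\prec_kM_\Sigma$. Let $\psi$ be a $k$-statement with parameters below $\xi$. Then every $x\in A_y$ lies in some $p\in P_\xi$, of level above the parameters, that secures $\psi$ or does not admit $\psi$.
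\end{lemma}
\begin{proof}
The set of these conditions is definable over $M_\xi$ by Lemma \ref{definability}. It is dense in $P_\xi$ by Lemmas \ref{extension} and \ref{protection}. Apply \ref{P2}.
\end{proof}

\begin{lemma}\label{truth}
Let $q$ be a condition and $x\in A_y\cap q$. Let $\psi$ be a $k$-statement with parameters at most $\lev(q)$, where $k\leq n-1$.
\begin{enumerate}
\item\label{truth 1} If $q$ secures $\psi$, then $L_\Sigma[y,x]\models\psi$.
\item\label{truth 2} If $L_\Sigma[y,x]\models\psi$, then $q$ admits $\psi$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$. Part \ref{truth 1} is clear for $k=1$, and otherwise follows from \ref{truth 2} for $k-1$.

For \ref{truth 2} with $k=1$, take $\gamma<\Sigma$ with $L_\gamma[y,x]\models\psi$. Take a true non-limit stage $\rho$ above $\gamma$ and $\lev(q)$. The set
\[\{x'\in q\mid L_\gamma[y,x']\models\psi(x')\}\]
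has a Borel code in $M_\rho$. Since $x\in B_\rho$, this set contains a condition of level $\rho$ by \eqref{clopen}. That condition secures $\psi$.

For $k>1$, write $\psi$ as $\exists\delta\,\neg\psi'(x,\delta)$ and fix a witness $\delta$. Take a true limit stage $\xi$ above $\delta$ and $\lev(q)$. As $k-1\leq n-2$, Lemma \ref{deciding} applies to $\psi'(x,\delta)$. By \ref{truth 1}, it gives $p\in P_\xi$ that contains $x$ and does not admit $\psi'(x,\delta)$. Take a true non-limit stage $\rho>\xi$. By \eqref{clopen}, there is a condition $r\subseteq p\cap q$ of level $\rho$. Then $r$ does not admit $\psi'(x,\delta)$ either, so it secures $\psi$.
\end{proof}

\begin{lemma}\label{stability}
If $\alpha<\Sigma$, $L_\alpha[y]\prec_{n-1}L_\Sigma[y]$ and $x\in A_y$, then $L_\alpha[y,x]\prec_{n-1}L_\Sigma[y,x]$.
\end{lemma}
\begin{proof}
By Lemmas \ref{levels} and \ref{true stages}, $\alpha=\theta_\alpha$ is a true limit stage. We show by induction on $k\leq n-1$ that $k$-statements with parameters below $\alpha$ are absolute between the two structures. Only the downward direction needs proof.

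Suppose that $L_\Sigma[y,x]\models\psi$. By Lemmas \ref{deciding} and \ref{truth}, some $p\in P_\alpha$ containing $x$ secures $\psi$. If $k=1$, then $\psi$ holds in $L_\gamma[y,x]$ for some $\gamma<\alpha$. If $\psi$ is $\exists\delta\,\neg\psi'(x,\delta)$, then there is $\delta<\alpha$ such that $p$ does not admit $\psi'(x,\delta)$. So $\psi'(x,\delta)$ fails in $L_\Sigma[y,x]$ by Lemma \ref{truth}, and in $L_\alpha[y,x]$ by the induction hypothesis.
\end{proof}

The last quantifier is handled by the actions of $\zeta$.

\begin{lemma}\label{loop}
Every $x\in A_y$ satisfies $L_\zeta[y,x]\prec_nL_\Sigma[y,x]$. Moreover, let $\pi(x)$ be a $\Pi_n$-formula with ordinal parameters below $\zeta$. Then each element of $A_y$ lies in some $p\in P_\zeta$ such that the truth value of $\pi(x)$ in $L_\Sigma[y,x]$ is the same for all $x\in A_y\cap p$.
\end{lemma}
\begin{proof}
Write $\pi$ as $\forall\delta\,\varphi_0(x,\delta)$, where $\varphi_0$ is $\Sigma_{n-1}$. Let $\varphi(x,\delta)$ be an $(n-1)$-statement expressing:
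\begin{quote}
There is $\gamma$ above $\delta$ and the parameters such that $L_\gamma[y,x]$ is $\Sigma_{n-2}$-elementary in the universe and satisfies $\forall\delta'\leq\delta\ \varphi_0(x,\delta')$.
\end{quote}
Let $D$ be the set of $p\in P_\zeta$, of level above the parameters, such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item $p$ does not admit $\varphi(x,\lev(p))$, or
\item $p$ promises $\varphi$.
\end{enumerate}
Both notions have the same meaning at $\zeta$ as at $\Sigma$, so $D$ is definable over $M_\zeta$. If a condition of sufficiently high level does not promise $\varphi$ at $\zeta$, then it contains a member of $P_\zeta$ satisfying (a). Thus $D$ is dense, and $A_y\subseteq\bigcup D$ by \ref{P2}. Let $p\in D$ and $x=F(z)\in A_y\cap p$.

In case (a), $\pi$ fails in $L_\zeta[y,x]$. Otherwise, by Lemma \ref{stability}, $\gamma=\zeta$ would witness $\varphi(x,\lev(p))$ in $L_\Sigma[y,x]$. This contradicts Lemma \ref{truth}\ref{truth 2}.

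In case (b), $\pi$ holds in $L_\Sigma[y,x]$. To see this, take any of the infinitely many $m\geq 1$ such that $(p,\varphi)$ is entry number $m$ in the list for $\zeta$. When $\zeta$ treats $z\res m$, it chooses a suitable condition $q\supseteq p_{z\res(m+1)}$. Since $x\in q\cap p$, the condition $q$ secures $\varphi(x,\delta)$ for some $\delta$ above all previous actions of $\zeta$ at true stages. By Lemmas \ref{zeta acts} and \ref{truth}\ref{truth 1}, $L_\Sigma[y,x]\models\varphi(x,\delta)$ for unboundedly many $\delta<\Sigma$. This implies $\pi$.

We have shown that $\pi$ passes from $L_\zeta[y,x]$ to $L_\Sigma[y,x]$ for all $x\in A_y$. Together with Lemma \ref{stability}, this gives $\Sigma_n$-elementarity. The two cases then give the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\{y\oplus x\mid x\in A_y\}$. Part \ref{main 1} is Lemma \ref{bijection}, where the fixed real codes the trees of the slots $p_s$. Part \ref{main 2} follows from Lemma \ref{loop} and the fact that $B_\xi\cap M_\xi=\emptyset$ for $\xi>0$.

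It follows that $y\oplus x\in A$ if and only if $x$ is low over $y$ and $L_{\Sigma^{y\oplus x}}[y,x]$ satisfies ``$x\in B_\xi$ for every true stage $\xi$''. Here the construction and the true stages are computed in $L[y]$. So $A$ is locally $\Pi_{n-1}$.

The first claim of \ref{main 3} is Lemma \ref{stability}. For the second, write $u=f(x)$, where $f$ is a Borel function coded in $M_\xi$ for a true stage $\xi$ with $0<\xi<\alpha$. By \ref{P3}, $x$ lies in a condition $r$ of level $\xi$ on which $f$ is continuous, and constant or injective. The continuous function $f\res r$ has a code in $M_{\xi+1}$. If it is constant, then $u\in L_\alpha[y]$. If it is injective, then $x$ is arithmetical in $u$ and this code, since $r$ is compact. So $x\in L_\alpha[y,u]$.
\end{proof}

\section{Thin sets and singletons}

In this section $\Sigma=\Sigma^0$ and $c=c^0$. Since $c\in L_{\Sigma+1}$ codes $\Sigma$, the reals hyperarithmetical in $c$ are exactly those in $L_{\Sigma^\oplus}$. The theorems in the introduction are the case $n=2$ of the following ones, by Lemma \ref{machines}.

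\subsection{Low witnesses}

\begin{theorem}\label{projection}
The following are equivalent for a set $S$ of reals.
\begin{enumerate}[label={\upshape(\alph*)}]
\item There is a $\Sigma^1_1$ relation $R$ such that $y\in S\Leftrightarrow R(y,w)$ for every $y$ and every code $w$ for $\Sigma^y$.
\item There is a locally $\Pi_{n-1}$ set $A$ such that $y\in S$ if and only if $y\oplus x\in A$ for some $x$ that is low over $y$.
\item The same holds with a locally $\Sigma_n$ set $A$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a)$\Rightarrow$(b), apply Theorem \ref{main} to a computable tree that projects to $R$. The implication (b)$\Rightarrow$(c) is trivial. For (c)$\Rightarrow$(a), let $\varphi$ define $A$ locally and let $w$ code $\mu=\Sigma^y$. Then $y\in S$ if and only if there is $x$ such that $L_\mu[y,x]$ has a lower level as a $\Sigma_n$-elementary substructure and satisfies $\varphi(y\oplus x)$. This is uniformly $\Sigma^1_1$ in $y$ and $w$.
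\end{proof}

\begin{theorem}\label{characterisation}
The following are equivalent for a low real $a$.
\begin{enumerate}[label={\upshape(\alph*)}]
\item $a\in L_{\Sigma^\oplus}$.
\item $a$ is Turing computable from a low real $u$ such that $\{u\}$ is locally $\Pi_{n-1}$.
\item $a\in L_\Sigma[u]$ for some low element $u$ of a thin locally $\Sigma_n$ set.
\end{enumerate}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b): Let $w$ be any code for $\Sigma$. The term model for $L_\Sigma$ built along $w$, with its satisfaction relation, is the unique solution of a fixed arithmetical condition in $w$. The real $c$ can be read off from it uniformly, since $c$ is definable over $L_\Sigma$ without parameters. By \ref{F1}, $a$ is computable from the unique solution of a condition arithmetical in $c$.

Combining the two conditions gives an arithmetical relation $R(y,w,v)$ with the following property. If $w$ codes $\Sigma$, then $R(y,w,v)$ holds for exactly one $v$ if $y=a$, and for no $v$ otherwise. Let $T$ be the tree given by \ref{F4}, and let $A$ be given by Theorem \ref{main}.

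The low elements of $A$ form a locally $\Pi_{n-1}$ set. If $y\oplus x$ is one of them, then $c^y$ codes $\Sigma$ and $T(y,c^y)$ has a branch, so $y=a$. Conversely, $A_a$ has exactly one element $x$. As $a$ is low and $x$ is low over $a$, the real $u=a\oplus x$ is low. So $u$ is the only low element of $A$.

(b)$\Rightarrow$(c) is trivial.

(c)$\Rightarrow$(a): We argue as in \cite[Section 4.3]{CSW}. Let $\varphi$ define the thin set locally. Its low elements form the thin $\Sigma^1_1(c)$ set
\[\{u\mid L_{\zeta^0}[u]\prec_nL_\Sigma[u]\text{ and }L_\Sigma[u]\models\varphi(u)\}.\]
By \ref{F2}, each of them is in $L_{\Sigma^\oplus}$. By admissibility, so is $L_\Sigma[u]$.
\end{proof}

\subsection{There is no largest thin set}

\begin{theorem}\label{no largest}
For every thin locally $\Sigma_n$ set $S$, there is a low real $u\notin S$ such that $\{u\}$ is locally $\Pi_{n-1}$. Hence there is no largest thin, and no largest countable, locally $\Sigma_n$ set.
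\end{theorem}
\begin{proof}
Apply Theorem \ref{main} with $y=0$ and $T(0,c)=2^{<\omega}$. We obtain a $\Delta^1_1(c)$ injection $F$ from $2^\omega$ into the low reals such that $z\in L_{\Sigma^\oplus}$ if and only if $F(z)\in L_{\Sigma^\oplus}$.

Let $S_0$ be the set of low elements of $S$. As in the last proof, $S_0$ is $\Sigma^1_1(c)$. Suppose that there is no $u$ as required. By Theorem \ref{characterisation}, we then have
\[z\in L_{\Sigma^\oplus}\ \Longleftrightarrow\ \exists u\in S_0\ \ F(z)\leq_Tu\]
for all reals $z$. So the reals hyperarithmetical in $c$ form a $\Sigma^1_1(c)$ set, contradicting \ref{F1}.
\end{proof}

\subsection{Degrees and uniformisation}

The next result shows that the bound $x\in L_{(\Sigma^x)^\oplus}$ of \cite{CSW} cannot be lowered for $\Sigma^x=\Sigma$, even for reals of minimal degree.

\begin{theorem}\label{minimal}
Let $n=2$. There are cosemirecognisable reals $x\notin L_\Sigma$ of minimal ittm-degree with $(\lambda^x,\zeta^x,\Sigma^x)=(\lambda,\zeta,\Sigma)$. Their $L$-ranks are cofinal in $\Sigma^\oplus$, and they have infinitely many pairwise incomparable degrees.
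\end{theorem}
\begin{proof}
Let $a\in L_{\Sigma^\oplus}$ be a real. By \ref{F1} and \ref{F4}, there is a computable tree $T$ such that $T(0,c)$ has a unique branch, and this branch computes $a$. Theorem \ref{main} gives a cosemidecidable set $A_0=\{x\}$ with $x$ low and $x\in L_{\Sigma^\oplus}\setminus L_\Sigma$. Part \ref{main 3} for $\alpha=\lambda$ shows that $\lambda^x=\lambda$. It also shows that every real ittm-computable from $x$ is writable or computes $x$. So $x$ has minimal degree.

The real $a$ is arithmetical in $x$ and a real in $L_{\Sigma+1}$. As $a$ was arbitrary, the $L$-ranks of these reals $x$ are cofinal in $\Sigma^\oplus$. The degree of each one is contained in the element $L_\lambda[x]$ of $L_{\Sigma^\oplus}$, so infinitely many degrees occur. Distinct minimal degrees are incomparable.
\end{proof}

\begin{theorem}\label{no singleton}
There is a countably infinite locally $\Pi_{n-1}$ set whose intersection with each locally $\Sigma_n$ set is empty or infinite. Hence uniformisation fails for locally $\Sigma_n$ relations, even for those with countable sections.
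\end{theorem}
\begin{proof}
Choose $T$ so that the branches of $T(0,c)$ are the sequences $\langle k,0,0,\dots\rangle$ for $k\in\omega$. By Lemma \ref{bijection}, the resulting set $A_0$ has exactly one point in each piece of level $\zeta^0$.

Suppose that a locally $\Sigma_n$ set $S$ meets $A_0$. Since the elements of $A_0$ are low, Lemma \ref{loop} gives $p\in P_{\zeta^0}$ with $A_0\cap p\subseteq S$. The condition $p$ contains infinitely many disjoint members of $P_{\zeta^0}$. Each of them contains a piece of level $\zeta^0$ by \ref{P1}. So $A_0\cap S$ is infinite. In particular, the relation $\{0\}\times A_0$ has no locally $\Sigma_n$ uniformisation.
\end{proof}

\section{Open problems}

The proof of Theorem \ref{characterisation} uses that the ordinal $\Sigma$ can be identified without parameters. Theorem \ref{main} has no such restriction, which suggests the following.

\begin{question}
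Suppose that $a\in L_{(\Sigma^a)^\oplus}$. Is $a$ computable from an element $u$ of a thin eventually semidecidable set with $\Sigma^u=\Sigma^a$?
\end{question}

That theorem describes the low reals that lie below low cosemirecognisable reals. It does not describe the degrees of the cosemirecognisable reals themselves.

\begin{question}
Which ittm-degrees of low reals in $L_{\Sigma^\oplus}$ contain a cosemirecognisable real?
\end{question}

For $n\geq3$, the set constructed in Theorem \ref{main} is only locally $\Pi_{n-1}$, because its definition refers to true stages.

\begin{question}
Can the set $A$ in Theorem \ref{main} be chosen locally $\Pi_1$ for every $n$?
\end{question}

\end{document}
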